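\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\spn}{span}

\title{List-Decoding with Constant Alphabet and List Sizes\\ from One Place of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Ron-Zewi constructed explicit codes of any rate $R$, over an alphabet of size $(1/\eps)^{O(1/\eps^2)}$, that can be list decoded from a $(1-R-\eps)$-fraction of errors with list size $\exp(\poly(1/\eps))$. Their encoder runs in time $\poly(1/\eps,n)$, and their decoder finds a subspace of dimension $\poly(1/\eps)$ containing the list within the same time. We give a short proof of this theorem, in which the subspace has dimension $O(1/\eps^3)$.

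A message of our code is a tuple of $O(1/\eps^2)$ functions on a Garcia--Stichtenoth curve whose values at one place of large degree satisfy $O(1/\eps)$ explicit equations. A dimension count shows that the values of the candidate messages at this place span a space of dimension $O(1/\eps)$ over its residue field. The equations, which are a linearized form of those of Dvir and Lovett, leave only a constant number of points in any such space. The proof needs no subspace designs, block-triangular-Toeplitz matrices, composition, or brute-force search for an inner subspace.
\end{abstract}

\section{Introduction}

An \emph{error-correcting code} of length $n$ over an alphabet $\Sigma$ assigns distinct \emph{codewords} in $\Sigma^n$ to a set of \emph{messages}. Its \emph{rate} is $R$ if there are $|\Sigma|^{Rn}$ messages, and its \emph{relative distance} is the least fraction of coordinates in which two codewords differ. The Singleton bound limits the relative distance to about $1-R$, so a decoder that must name a single message tolerates at most about a $(1-R)/2$-fraction of errors. Reed--Solomon (RS) codes meet this bound over alphabets that grow with $n$. Algebraic-geometric (AG) codes come within $\eps$ of it over alphabets whose size depends only on $\eps$.

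\paragraph{List decoding.}
A list decoder is allowed to return every message whose codeword is close to the received word. This doubles the tolerable noise: a random code over an alphabet of size $\exp(O(1/\eps))$ has only $O(1/\eps)$ codewords within relative distance $1-R-\eps$ of any word. The limiting radius $1-R$ is called the \emph{list-decoding capacity}.

\paragraph{Capacity-achieving list decodable codes.}
Parvaresh and Vardy~\cite{PV05} encoded several polynomials side by side, and tied them together by powering modulo an irreducible polynomial. Building on their work, Guruswami and Rudra~\cite{GR08} reached capacity with folded RS codes, whose alphabet grows with $n$. Much of the later work, surveyed in~\cite{KR26}, aims to make both the list and the alphabet constant in size.

\paragraph{Reducing list size.}
The linear-algebraic decoder of Guruswami and Wang~\cite{GW13a} confines the list of a folded RS code to a subspace of constant dimension. Dvir and Lovett~\cite{DL12} constructed large varieties that have few points in every such subspace, and so obtained subcodes with constant list size. Kopparty, Ron-Zewi, Saraf and Wootters~\cite{KRSW18} then showed that passing to a subcode is unnecessary.

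\paragraph{Reducing alphabet size.}
Guruswami and Xing~\cite{GX13} reached capacity over an alphabet of size $(1/\eps)^{O(1/\eps^2)}$ with subcodes of AG codes whose evaluation points lie in a subfield. With the subspace designs of Guruswami and Kopparty~\cite{GK16}, their list size grows very slowly with $n$. Guo and Ron-Zewi~\cite{GR22} made it constant. They showed that the list lies in a shift of the image of a block-triangular-Toeplitz (BTT) matrix, and they built a subspace evading all such images by composing a subspace found by exhaustive search with two subspace designs.

Expander-based constructions also give constant alphabet and list sizes~\cite{KRSW18,JMST25,ST25,GGH26}, and the recent ones have list size $O(1/\eps)$. To our knowledge, they do not give the alphabet size and the fully polynomial running times of~\cite{GR22}.

\subsection{Our results}

We give a new proof of the main theorem of~\cite{GR22}, with a smaller bound on the dimension. All algorithms below are deterministic, and all implied constants are absolute.

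\begin{thm}\label{thm:main}
Let $R\in(0,1)$ and $\eps>0$. There is an infinite family of $\F_q$-linear codes of rate at least $R$, over an alphabet $\F_{q^m}$ of size $(1/\eps)^{O(1/\eps^2)}$, with the following properties.
\begin{enumerate}
\item The code of length $n$ can be constructed and encoded in time $\poly(1/\eps,n)$.
\item Given a received word, one can find in time $\poly(1/\eps,n)$ a basis of an $\F_q$-linear subspace of dimension $O(1/\eps^3)$ that contains every message whose codeword is within relative distance $1-R-\eps$ of that word.
\item The list of these messages has size at most $L=(1/\eps)^{O(1/\eps^3)}$, and can be output in time $\poly(L,n)$.
\end{enumerate}
\end{thm}

Apart from textbook facts on finite fields and function fields, we cite only the Garcia--Stichtenoth tower~\cite{GS96} and the algorithm for its Riemann--Roch spaces~\cite{SAKSD01}. Both are also used in~\cite{GR22}. Table~\ref{tab} compares the constructions that have this alphabet size.

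\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|m{6.3cm}|c|}
\hline
\textbf{Work} & \textbf{Choice of the subcode} & \textbf{List size}\\ \hline\hline
\cite{GX13,GK16} & About $\log^* n$ levels of subspace designs & $2^{\poly(1/\eps)}\cdot 2^{2^{2^{O(\log^* n)}}}$\\ \hline
\cite{GR22} & Exhaustive search, followed by two levels of subspace designs & $(1/\eps)^{O(1/\eps^{15})}$\\ \hline
This paper & $O(1/\eps)$ explicit equations at one place & $(1/\eps)^{O(1/\eps^{3})}$\\ \hline
\end{tabular}
\caption{Explicit subcodes of AG codes that achieve capacity over an alphabet of size $(1/\eps)^{O(1/\eps^2)}$. The exponent $15$ is the one produced by the proof in~\cite{GR22}, which states its bound as $\exp(\poly(1/\eps))$.}
\label{tab}
\end{table}

\section{Techniques}\label{sec:tech}

The idea is easiest to see for polynomials. Encode a tuple $f=(f_1,\dots,f_m)$ of polynomials of degree at most $k$ over $\F_q$ by its values at $n$ points. Interpolation shows that the tuples close to a received word span a space of small dimension $r$ over $\F_q(X)$. Their span over $\F_q$ may still be large, so we need a subcode that meets every such space in few points.

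Guo and Ron-Zewi work with truncated power series, which amounts to reducing the tuples modulo a power of $X$. The quotient ring is not a field, and its free modules are what give rise to BTT matrices. We reduce instead modulo an irreducible polynomial $E$ of degree slightly above $k$. This loses no information, and it places the list in an $r$-dimensional vector space over the \emph{field} $\F_q[X]/(E)$. Such spaces can be evaded directly, by requiring
\[
\sum_{j=1}^m a_j^{u}\, f_j^{q^j}\equiv 0 \pmod{E},\qquad u=0,\dots,r-1,
\]
for distinct nonzero $a_1,\dots,a_m\in\F_q$. These conditions are $\F_q$-linear, and they lower the rate by $O(r/m)$. To keep $q$ constant, we replace the polynomials by functions on a curve, and $E$ by a place of large degree.

\subsection{Low dimension over a large field}

Our first ingredient is the code before the equations are imposed. It is the $m$-fold interleaving of an AG code, which is the code with subfield evaluation points of~\cite{GX13,GR22} written in a basis.

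\begin{restatable}[The list has low dimension over a large field]{thm}{lowrank}\label{thm:rank}
Let $1\le r\le m$ be integers, let $\ell>r$ be a power of $3$, and let $q=\ell^2$. Let $e\ge2$, $n$ and $k\ge0$ be integers with
\[
r\ell^e\le n\le(\ell-1)\ell^e\qquad\text{and}\qquad k+2n/r<n .
\]
In time $\poly(m,n)$ one can construct an $\F_q$-space $M$ of dimension at least $m(k+1-n/r)$, a field $K$ of degree less than $2n$ over $\F_q$, and injective $\F_q$-linear maps
\[
\Enc:M\to(\F_q^m)^n\qquad\text{and}\qquad \phi:M\to K^m
\]
with the following property. Given $y\in(\F_q^m)^n$, one can find in time $\poly(m,n)$ a basis of an $\F_q$-subspace $U\subseteq M$ such that:
\begin{enumerate}
\item $U$ contains every $f$ for which $\Enc(f)$ agrees with $y$ in more than $k+2n/r$ coordinates.
\item The $K$-span of $\phi(U)$ has dimension less than $r$ over $K$.
\end{enumerate}
\end{restatable}

The decoder uses linear interpolation, in the manner of~\cite{BKY03,GW13a,GX13}. The map $\phi$ evaluates at a place of large degree. Such places were introduced into Parvaresh--Vardy codes by Guruswami and Patthak~\cite{Gur05,GP08}, who found them with a randomized algorithm. Cohen, Doron and Goldgraber~\cite{CDG26} recently gave a deterministic algorithm for places of large prime degree, and used it with $q$-th power Parvaresh--Vardy maps to construct subspace designs and rank condensers. To keep our proof self-contained, we give a direct construction for degrees that are powers of two (Lemma~\ref{lem:place}).

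\subsection{Evasive subspace}

Our second ingredient bounds an intersection independently of the size of $K$.

\begin{restatable}[Explicit evasive subspace, after \cite{DL12,GW13b}]{thm}{evasive}\label{thm:evasive}
Let $K$ be an extension of $\F_q$ of degree $N$, let $1\le r\le m<q$, and let $a_1,\dots,a_m\in\F_q$ be distinct and nonzero. Then
\[
W=\Bigl\{z\in K^m \;:\; \sum_{j=1}^m a_j^{u}\, z_j^{q^j}=0\ \text{ for } u=0,\dots,r-1\Bigr\}
\]
is an $\F_q$-subspace of codimension at most $rN$, and $\dim_{\F_q}(V\cap W)\le rm$ for every $K$-subspace $V\subseteq K^m$ with $\dim_K V\le r$.
\end{restatable}

The set $W$ is a Dvir--Lovett variety~\cite{DL12}. Guruswami and Wang~\cite{GW13b} observed that it becomes linear when the exponents are powers of $q$, and deduced essentially this statement. The proof we give follows the pivot argument of~\cite{DL12}, with linear algebra in place of B\'ezout's theorem.

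The same paper~\cite[Section~5]{GW13b} is the closest precedent for our overall plan. It decodes RS codes folded by an element of small order, over large alphabets, by reducing modulo an irreducible polynomial and then evading subspaces over a large field. Our contribution is to show that this plan works for interleaved AG codes, where it replaces all of the BTT and subspace design machinery.

\subsection{Proof of Main Theorem~\ref{thm:main}}

\begin{proof}
If $R+\eps>1$, every list is empty and the code of all words will do. So assume $R+\eps\le1$. Let
\[
r=\lceil 6/\eps\rceil,\qquad m=r^2,\qquad \ell=\text{the least power of $3$ larger than $r$},\qquad q=\ell^2 .
\]
Then $m<q\le 9r^2$. We identify $\F_q^m$ with $\F_{q^m}$ as $\F_q$-spaces. This alphabet has size $(1/\eps)^{O(1/\eps^2)}$.

Take any $e\ge2$ and any $n$ with $r\ell^e\le n\le(\ell-1)\ell^e$, and set $k=\lceil Rn\rceil+\lfloor 3n/r\rfloor$. Since $1\le n/r$,
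\begin{equation}\label{eq:radius}
k+2n/r<Rn+6n/r\le(R+\eps)n\le n .
\end{equation}
Let $M,K,\Enc,\phi$ be given by Theorem~\ref{thm:rank}, and let $W\subseteq K^m$ be given by Theorem~\ref{thm:evasive}. Then
\[
\dim_{\F_q}\phi^{-1}(W)\ \ge\ m(k+1-n/r)-2rn\ =\ m(k+1-3n/r)\ \ge\ m\lceil Rn\rceil .
\]
Fix a subspace $M'\subseteq\phi^{-1}(W)$ of dimension $m\lceil Rn\rceil$. Our code is the restriction of $\Enc$ to $M'$. It is $\F_q$-linear and has rate at least $R$. The equations of $W$ are explicit and $\F_q$-linear, so Gaussian elimination gives a basis of $M'$, and hence a generator matrix, in time $\poly(1/\eps,n)$.

Given a received word $y$, compute the space $U$ of Theorem~\ref{thm:rank}, and then a basis of $U\cap M'$. This takes time $\poly(1/\eps,n)$. By~\eqref{eq:radius}, the space $U\cap M'$ contains every message whose codeword agrees with $y$ in at least $(R+\eps)n$ coordinates. Let $V$ be the $K$-span of $\phi(U)$, so that $\dim_K V<r$. As $\phi$ embeds $U\cap M'$ in $V\cap W$, Theorem~\ref{thm:evasive} gives
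\[
\dim_{\F_q}(U\cap M')\le rm=r^3=O(1/\eps^3).
\]
To output the list, encode each of the at most $L=q^{r^3}$ elements of $U\cap M'$ and compare the result with $y$.
\end{proof}

\paragraph{Open problems.}
\begin{enumerate}
\item We bound the list by the whole subspace that contains it. Is the list size of these codes in fact $\poly(1/\eps)$?
\item Can the bound $rm$ in Theorem~\ref{thm:evasive} be lowered to $O(m)$ by an explicit subspace of codimension $O(rN)$? This would give dimension $O(1/\eps^2)$ in Theorem~\ref{thm:main}.
\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:evasive} proves Theorem~\ref{thm:evasive}. Section~\ref{sec:prelim} states the facts we cite about function fields, and Section~\ref{sec:ag} proves Theorem~\ref{thm:rank}.

\section{Explicit evasive subspace}\label{sec:evasive}

\evasive*

\begin{proof}
The set $W$ is the kernel of an $\F_q$-linear map $K^m\to K^r$, which gives the bound on its codimension.

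Let $S=V\cap W$, and let $H$ be the $K$-vector space of all $\F_q$-linear maps $S\to K$. Then $\dim_K H=\dim_{\F_q}S$, so it suffices to span $H$ with $rm$ elements. Regard the coordinates $z_1,\dots,z_m$ as elements of $H$. Every $\F_q$-linear map $S\to K$ extends to $K^m$, and every $\F_q$-linear map $K\to K$ is a $K$-linear combination of the maps $z\mapsto z^{q^t}$. Hence the functions $z_j^{q^t}$, for $j\in[m]$ and $t\ge0$, span $H$.

Let $I$ be the set of $i\in[m]$ with $z_i\notin\spn_K\{z_{i+1},\dots,z_m\}$. The functions $z_i$ with $i\in I$ are linearly independent, and they are restrictions of $K$-linear functionals on $V$. Thus $|I|\le r$. Define
\[
H'=\spn_K\bigl\{z_i^{q^t}\;:\; i\in I,\ 0\le t<i\bigr\},
\]
so that $\dim_K H'\le rm$. We show that $H'=H$.

If $j\notin I$, then $z_j$ is a $K$-linear combination of the $z_i$ with $i\in I$ and $i>j$. Raising this relation to the power $q^j$ shows that $z_j^{q^j}\in H'$. The equations of $W$ now give
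\[
\sum_{i\in I}a_i^{u}\,z_i^{q^i}=-\sum_{j\notin I}a_j^{u}\,z_j^{q^j}\in H',\qquad u=0,\dots,|I|-1 .
\]
The coefficient matrix on the left is an invertible Vandermonde matrix, so $z_i^{q^i}\in H'$ for every $i\in I$. Therefore $H'$ is closed under taking $q$-th powers. It contains $z_i$ for $i\in I$, hence every $z_j$, and hence every $z_j^{q^t}$. So $H'=H$.
\end{proof}

\section{Preliminaries on function fields}\label{sec:prelim}

We follow the terminology of~\cite{Sti09}.

\paragraph{Places and Riemann--Roch spaces.}
Let $F$ be a function field of genus $g$ with constant field $\F_q$. Evaluation $f\mapsto f(P)$ at a place $P$ is a ring homomorphism from the functions regular at $P$ onto the residue field of $P$. The degree of that field over $\F_q$ is the \emph{degree} of $P$, and places of degree one are \emph{rational}.

Fix a rational place $P_\infty$. For $k\ge0$, let $L_k=L(kP_\infty)$ be the $\F_q$-space of functions that are regular away from $P_\infty$ and have a pole of order at most $k$ there. We use three standard facts.
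\begin{enumerate}
\item[(F1)] If $f\in L_k$ and $f'\in L_d$, then $ff'\in L_{k+d}$.
\item[(F2)] The places at which a nonzero $f\in L_k$ vanishes have total degree at most $k$.
\item[(F3)] $\dim L_k\ge k+1-g$ (Riemann's inequality).
\end{enumerate}

\paragraph{Lifting places.}
We need the following case of Kummer's theorem~\cite[Theorem~3.3.7]{Sti09}. Let $F(x)$ be a finite extension of $F$, and suppose that the minimal polynomial of $x$ over $F$ has coefficients regular at a place $P$. Suppose also that its reduction at $P$ is separable and has a root $\beta$ in the residue field of $P$. Then $F(x)$ has a place $P'$ above $P$, with the same residue field, such that $x(P')=\beta$.

\paragraph{The Garcia--Stichtenoth tower.}
Let $\ell$ be a prime power and $q=\ell^2$. Put $F_1=\F_q(x_1)$ and $F_{i+1}=F_i(x_{i+1})$, where
\begin{equation}\label{eq:tower}
x_{i+1}^\ell+x_{i+1}=\psi(x_i),\qquad \psi(x)=\frac{x^\ell}{x^{\ell-1}+1}.
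\end{equation}

\begin{thm}[\cite{GS96}]\label{thm:gs}
Each extension $F_{i+1}/F_i$ has degree $\ell$. The field $F_e$ has constant field $\F_q$ and genus at most $\ell^e$, and $x_1$ has a unique pole $P_\infty$ in $F_e$, which is rational. The equations~\eqref{eq:tower} have $(\ell-1)\ell^e$ solutions $\alpha\in\F_q^e$ with $\alpha_i^\ell+\alpha_i\ne0$ for all $i$. Each of them determines a rational place $P_\alpha$ of $F_e$ with $x_i(P_\alpha)=\alpha_i$ for all $i$.
\end{thm}

\begin{thm}[\cite{SAKSD01}]\label{thm:basis}
For $e\ge2$, a basis of the space $L_k\subseteq F_e$ can be computed in time $\poly(\ell^e,k)$. Each basis element is output as a polynomial in $x_1,\dots,x_e$ divided by a product of factors of the form $x_i^{\ell-1}+1$.
\end{thm}

The form of the output is also recorded in~\cite[Section~2.3]{Liu26}. It lets us evaluate a basis element by substitution at any place where the values of the $x_i$ are known and no $x_i^{\ell-1}+1$ vanishes. This includes all the places $P_\alpha$, which can be listed in time $\poly(\ell^e)$ by solving~\eqref{eq:tower} one coordinate at a time.

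\section{Interleaved algebraic-geometric codes}\label{sec:ag}

This section proves Theorem~\ref{thm:rank}, which we recall.

\lowrank*

\subsection{The place $Q$}

To lift a place up the tower, we must solve~\eqref{eq:tower} at each step without enlarging the residue field. Both sides of~\eqref{eq:tower} are odd functions when $\ell$ is odd, and it turns out that there is always a solution among the odd polynomials.

\begin{lem}\label{lem:place}
Let $\ell$ be a power of $3$, let $e\ge2$, and let $N\ge2$ be a power of $2$. Then $F_e$ has a place $Q$ of degree $N$. Its residue field $K$, and the values at $Q$ of the basis of $L_k$ from Theorem~\ref{thm:basis}, can be computed in time $\poly(\ell^e,k,N)$.
\end{lem}

\begin{proof}
Let $\gamma$ be a nonsquare in $\F_q$. Since $q=\ell^2\equiv1\pmod 4$, the binomial $X^N-\gamma$ is irreducible over $\F_q$~\cite[Theorem~3.75]{LN97}. Let $K=\F_q(\xi)$ with $\xi^N=\gamma$. Let $K^-$ be the set of elements of $K$ that are negated by the $\F_q$-automorphism $\xi\mapsto-\xi$. This is the $\F_q$-span of the odd powers of $\xi$, and $K^-\cap\F_q=\{0\}$.

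The map $z\mapsto z^\ell+z$ is $\F_3$-linear and sends $K^-$ to itself. If $z^\ell=-z$, then $z^q=z$, so its kernel lies in $\F_q$. It is therefore a bijection of $K^-$. In particular, a nonzero $z\in K^-$ has $z^{\ell-1}+1\ne0$. Since $\psi$ is an odd function, $\psi(z)$ is again a nonzero element of $K^-$. We can thus define nonzero elements $\beta_1,\dots,\beta_e\in K^-$ by
\[
\beta_1=\xi,\qquad \beta_{i+1}^\ell+\beta_{i+1}=\psi(\beta_i),
\]
solving one linear system over $\F_3$ at each step.

The zero of $x_1^N-\gamma$ is a place of $F_1$ with residue field $K$, at which $x_1$ takes the value $\beta_1$. Suppose that we have a place of $F_i$ with residue field $K$ at which $x_j$ takes the value $\beta_j$ for all $j\le i$. The minimal polynomial $Y^\ell+Y-\psi(x_i)$ of $x_{i+1}$ reduces there to $Y^\ell+Y-\psi(\beta_i)$, which is separable and has the root $\beta_{i+1}$. By Kummer's theorem, we obtain such a place of $F_{i+1}$. This gives a place $Q$ of $F_e$ with residue field $K$ and $x_i(Q)=\beta_i$ for all $i$. As no $\beta_i^{\ell-1}+1$ is zero, the basis of $L_k$ can be evaluated at $Q$ by substitution.
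\end{proof}

\subsection{The maps $\Enc$ and $\phi$}

We now take the parameters of Theorem~\ref{thm:rank} and work in $F_e$, whose genus satisfies $g\le\ell^e\le n/r$. Let $P_1,\dots,P_n$ be distinct places of the form $P_\alpha$. Let $N$ be the power of $2$ with $n\le N<2n$, and let $Q$ and $K$ be given by Lemma~\ref{lem:place}.

Put $M=L_k^m$, the space of $m$-tuples $f=(f_1,\dots,f_m)$ of elements of $L_k$. Writing $f(P)=(f_1(P),\dots,f_m(P))$, define
\[
\Enc(f)=\bigl(f(P_1),\dots,f(P_n)\bigr),\qquad \phi(f)=f(Q).
\]
By (F3), $\dim M\ge m(k+1-n/r)$. Since $k<n\le N$, both maps are injective by (F2). Their matrices can be computed in time $\poly(m,n)$ by Theorem~\ref{thm:basis} and Lemma~\ref{lem:place}.

\subsection{The subspace $U$}

Let $y=(y_1,\dots,y_n)$ be the received word, where $y_i=(y_{i,1},\dots,y_{i,m})\in\F_q^m$. Set $d=\lfloor 2n/r\rfloor$, and define
\begin{align*}
\cA&=\Bigl\{A\in L_d^m\;:\;\sum_{j=1}^m A_j(P_i)\,y_{i,j}=0\ \text{ for all } i\in[n]\Bigr\},\\
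U&=\Bigl\{f\in M\;:\;\sum_{j=1}^m A_jf_j=0\ \text{ for all } A\in\cA\Bigr\}.
\end{align*}
A basis of $\cA$ is found by solving a linear system over $\F_q$. By (F1), each function $\sum_j A_jf_j$ lies in $L_{k+d}$. Since $k+d<n$, it is zero exactly when it vanishes at $P_1,\dots,P_n$, by (F2). Imposing these conditions for each $A$ in a basis of $\cA$ gives a second linear system, whose solution space is $U$. Both systems can be set up and solved in time $\poly(m,n)$.

The next two claims are the two items of Theorem~\ref{thm:rank}, and so complete its proof.

\begin{claim}
If $\Enc(f)$ agrees with $y$ in more than $k+2n/r$ coordinates, then $f\in U$.
\end{claim}

\begin{proof}
Let $A\in\cA$. The function $\sum_j A_jf_j\in L_{k+d}$ vanishes at every $P_i$ with $f(P_i)=y_i$. There are more than $k+d$ such places, so the function is zero by (F2).
\end{proof}

\begin{claim}
Any $r$ vectors in $\phi(U)$ are linearly dependent over $K$.
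\end{claim}

\begin{proof}
Let $f^{(1)},\dots,f^{(r)}\in U$, and let $J\subseteq[m]$ be any set of size $r$. By (F3), the tuples in $L_d^m$ that are supported on $J$ form a space of dimension at least
\[
r(d+1-g)>r\,(2n/r-n/r)=n .
\]
Since $\cA$ is defined by $n$ homogeneous linear equations, it contains a nonzero tuple $A$ supported on $J$. By the definition of $U$, the $r\times r$ matrix $\bigl(f^{(t)}_j\bigr)_{t\in[r],\,j\in J}$ over the field $F_e$ annihilates the nonzero vector $(A_j)_{j\in J}$. Its determinant is therefore zero. All its entries are regular at $Q$, so evaluating there gives
\[
\det\bigl(f^{(t)}_j(Q)\bigr)_{t\in[r],\,j\in J}=0 .
\]
As $J$ was arbitrary, every $r\times r$ minor of the matrix with rows $\phi(f^{(1)}),\dots,\phi(f^{(r)})$ vanishes.
\end{proof}

\end{document}
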